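# A Short Proof of the Reputation Theorem for Short Memories

Claude

*Autonomous unpublished manuscript*

**Abstract:** Pei (2022) shows that a patient seller with monotone-supermodular payoffs approximately secures his commitment payoff in every Nash equilibrium, even if consumers see only an unordered count of his last $K$ actions. I give a short proof, with the same payoff bound and the same threshold on the discount factor, for every $K\ge 1$. The proof examines only the period in which the seller's record is about to become clean. It uses one deviation, in which he holds his record fixed by replaying his last $K$ actions. That deviation also gives a short proof that the seller almost always takes his commitment action when $K$ is below Pei's cutoff.

## 1 Introduction

A seller who has always delivered high quality is expected to deliver it again. Fudenberg and Levine (1989) turn this idea into a lower bound on a patient seller's equilibrium payoff. Their argument needs consumers who accumulate evidence over a long history.

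The main theorem of Pei (2022) obtains such a bound when consumers accumulate almost no evidence. Each consumer sees how often each action was taken in the last $K$ periods, and sees neither the order of those actions nor the date. The leading example is the following product choice game, where $0<c_T<c_N$ and $0<x<1$.

| seller \ consumer | Trust | No Trust |
|---|---|---|
| High Effort | $1,\ 1$ | $-c_N,\ x$ |
| Low Effort | $1+c_T,\ -x$ | $0,\ 0$ |

Call a record *clean* if it shows high effort in all of the last $K$ periods. The difficulty is to show that the seller spoils a clean record at most once. A consumer who sees a clean record is then unlikely to have arrived at that one moment, so she trusts him.

Pei derives this fact from his *no-back-loop lemma*. He first reduces the problem to pure strategies that depend only on the last $K$ actions. He then takes a hypothetical cycle through the clean record and computes the discounted payoffs of that cycle and of two periodic deviations. The deviations give incompatible upper and lower bounds on the unknown payoff earned along the cycle. Finally, he writes the equilibrium strategy as a mixture of pure strategies in order to bound the consumers' beliefs.

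I show that the cycle never has to be evaluated. Consider a seller who is one period away from a clean record and is willing to finish cleaning it.

1. He could instead keep his present record forever, and shirk periodically while doing so. His willingness to work therefore means that a clean record is worth strictly more to him than his present position.
2. The two positions differ only in an action that is about to be forgotten. A clean record can be worth more only because today's consumer trusts it more.
3. Trust makes effort cheaper. Since he is willing to work now, he strictly prefers to work once his record is clean.

Steps 2 and 3 are the intuition offered in Pei's introduction, where a footnote calls it incomplete because it leaves out continuation values. Step 1 supplies the missing comparison of continuation values in one line. The resulting proof needs no second deviation, no payoff calculation along a cycle, and no reduction to pure strategies.

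Section 2 describes the model. Section 3.1 contains the entire proof of the main theorem. Section 3.2 applies the same deviation to the seller's equilibrium behavior, and Section 4 records two extensions.

**Related Literature:** The model, both theorems below, and the plan of counting departures from the clean record are due to Pei (2022). So are two ingredients of my proof. The replay strategy is his Deviation B, and he also uses increasing differences to compare incentives at the two positions. My contribution is to rank the *values* of those positions first, which makes the rest of his calculation unnecessary, together with the averaging argument in the Appendix. Numbering and comparisons refer to the arXiv version of his paper. A revision dated February 2024 announces the same results, but I have not been able to examine its proofs. I know of no proof by another author.

Step 1 has a counterpart in Pei (2023, 2024). There, a player can preserve his record by erasing signals, so he takes a costly action only if it raises his continuation value. Replay does the job of erasure here. Step 2 uses the fact that an action about to be forgotten cannot affect the future, which is familiar from the bounded-memory arguments of Bhaskar (1998) and Bhaskar, Mailath and Morris (2013). Liu and Skrzypacz (2014) study ordered records and submodular payoffs, under which reputation cycles do arise.

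## 2 Baseline Model

In each period $t=0,1,\dots$, a long-lived player 1 and a new short-lived player 2 simultaneously choose $a_t\in A$ and $b_t\in B$. The sets $A$ and $B$ are finite and totally ordered. Write $a^*=\max A$ and $\underline a=\min A$. The stage payoffs $u_1$ and $u_2$ are extended linearly to mixed actions, and mixed actions are compared by first-order stochastic dominance (FOSD).

**Assumption 1.** *The payoff $u_1(a,b)$ strictly decreases in $a$ and strictly increases in $b$. Both $u_1$ and $u_2$ have strictly increasing differences.*

**Assumption 2.** *If each of $\beta,\beta'\in\Delta(B)$ is a best reply to some mixed action of player 1, then $\beta$ and $\beta'$ are comparable under FOSD.*

Pei's baseline model has $|B|=2$, in which case Assumption 2 holds automatically. He imposes it in his extension to $|B|\ge3$. I maintain both assumptions, so that one proof covers both cases.

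With probability $\pi_0\in(0,1)$, player 1 is a *commitment type* who always plays $a^*$. Otherwise he is *strategic*. The strategic type observes the whole history and maximizes the expectation of $\sum_t(1-\delta)\delta^tu_1(a_t,b_t)$, where $\delta\in(0,1)$. His strategy $\sigma_1$ may be mixed and may depend on the history in any way.

Player 2 in period $t$ observes only the *record*, which lists how many times each action appears among player 1's last $\min\{t,K\}$ actions. Her prior gives probability $(1-\delta)\delta^t$ to the date being $t$. Her strategy $\sigma_2$ maps records to $\Delta(B)$.

In a *Nash equilibrium*, $\sigma_1$ maximizes the strategic type's payoff against $\sigma_2$, and at every record of positive probability, $\sigma_2$ is a best reply to the Bayesian forecast of player 1's current action.

For $t\ge K$, the *state* is the ordered list $s_t=(a_{t-K},\dots,a_{t-1})$. The *clean* state is $s^*=(a^*,\dots,a^*)$. Let $\beta_s\in\Delta(B)$ denote player 2's action in state $s$. It does not depend on the order of the entries of $s$.

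## 3 Results

### 3.1 The Reputation Result

Let $b^*$ and $\underline b$ be player 2's lowest best replies to $a^*$ and to $\underline a$, respectively, and put

$$\varepsilon_\delta=\frac{(1-\delta)(1-\pi_0)}{\pi_0}.$$

As in Pei (2022), let $\underline\delta(\pi_0)<1$ be such that, for all $\delta>\underline\delta(\pi_0)$, we have $\varepsilon_\delta\le1$ and every best reply to $(1-\varepsilon_\delta)a^*+\varepsilon_\delta\underline a$ is at least $b^*$. Such a threshold exists because actions below $b^*$ are strictly worse than $b^*$ against $a^*$. It does not depend on $K$.

**Theorem 1** (Pei 2022, Theorem 1). *Let $K\ge1$ and $\delta>\underline\delta(\pi_0)$. In every Nash equilibrium, the strategic type's payoff is at least*

$$(1-\delta^K)\,u_1(a^*,\underline b)+\delta^K u_1(a^*,b^*), \tag{3.1}$$

*and he can secure this amount by always playing $a^*$.*

The proof uses the no-back-loop property in the following form, which holds for every $\delta\in(0,1)$.

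**Lemma 1.** *In every Nash equilibrium, with probability one there is at most one period $t\ge K$ in which $s_t=s^*$ and $a_t\ne a^*$.*

*Proof.* From period $K$ on, the strategic type faces a discounted dynamic program with finite state space $A^K$. Let $V$ be its value function. At any history he reaches with positive probability, he uses only actions that are optimal in this program. Otherwise he would gain by switching to an optimal continuation at that history.

To leave $s^*$ twice, he must re-enter it by playing $a^*$ in some state $w=(a,a^*,\dots,a^*)$ with $a\neq a^*$. Suppose that he plays $a^*$ in such a state with positive probability. I show that $a^*$ is then the only optimal action at $s^*$, so that he never leaves $s^*$.

*Step 1: $V(s^*)>V(w)$.* Starting from $w$, he can *replay* his past by choosing $a_t=a_{t-K}$ forever. His record then never changes, so player 2 always plays $\beta_w$. He earns at least $u_1(a^*,\beta_w)$ in every period, and strictly more in the first. Since $a^*$ is optimal at $w$,

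$$u_1(a^*,\beta_w)\;<\;V(w)\;=\;(1-\delta)u_1(a^*,\beta_w)+\delta V(s^*).$$

Hence $V(s^*)>V(w)$.

*Step 2: $\beta_{s^*}$ strictly dominates $\beta_w$.* Any action $x$ leads to the same next state from $w$ as from $s^*$. Therefore $V(s)=\max_{x\in A} f(x,\beta_s)$ for both $s\in\{w,s^*\}$, where

$$f(x,\beta)=(1-\delta)u_1(x,\beta)+\delta V(a^*,\dots,a^*,x).$$

As $f$ increases in $\beta$, Step 1 rules out that $\beta_w$ weakly dominates $\beta_{s^*}$. Both records have positive probability, so Assumption 2 makes the two actions comparable. Thus $\beta_{s^*}$ strictly dominates $\beta_w$.

*Step 3: $a^*$ is uniquely optimal at $s^*$.* For every $x\ne a^*$, strictly increasing differences and the optimality of $a^*$ at $w$ give

$$f(a^*,\beta_{s^*})-f(x,\beta_{s^*})\;>\;f(a^*,\beta_w)-f(x,\beta_w)\;\ge\;0.\qquad\blacksquare$$

*Proof of Theorem 1.* Because of the commitment type, player 2 arrives in state $s^*$ with probability at least $\pi_0\delta^K$. Every date $t\ge K$ has prior probability at most $(1-\delta)\delta^K$. By Lemma 1, she therefore arrives in state $s^*$ *and* faces an action other than $a^*$ with probability at most $(1-\pi_0)(1-\delta)\delta^K$. Her forecast at $s^*$ thus gives $a^*$ probability at least $1-\varepsilon_\delta$, so it weakly dominates $(1-\varepsilon_\delta)a^*+\varepsilon_\delta\underline a$. Every forecast weakly dominates $\underline a$.

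If $b'$ is the lowest best reply to some forecast, then $b'$ is strictly better than every lower action against that forecast. By increasing differences, this remains true against any dominating forecast. So player 2 plays at least $b^*$ at $s^*$, and at least $\underline b$ at every record of positive probability.

By always playing $a^*$, the strategic type generates the commitment type's records, all of which have positive probability. He earns at least $u_1(a^*,\underline b)$ in each of the first $K$ periods and at least $u_1(a^*,b^*)$ in each later period. This gives (3.1), and his equilibrium payoff cannot be lower. $\blacksquare$

### 3.2 Equilibrium Behavior and Consumer Welfare

Theorem 1 says what the seller can obtain by playing $a^*$. Replay also shows that he almost always does play $a^*$ when memory is short.

In this subsection, let $|B|=2$ and $|A|\ge2$. Pei's cutoff $\overline K$ is defined as follows. If

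$$u_1(a^*,b^*)>u_1(a,b)\quad\text{for every }a\ne a^*\text{ and every best reply }b\text{ to }a, \tag{3.2}$$

then $\overline K$ is the least integer $k\ge1$ such that $b^*$ is a best reply to $\frac{k-1}{k}a^*+\frac1k a$ for some $a\ne a^*$. If (3.2) fails, then $\overline K=1$.

**Theorem 2** (Pei 2022, Statement 1 of Theorem 2). *There is a constant $C$, depending only on $(u_1,u_2,\pi_0)$, such that for all $1\le K<\overline K$, all $\delta\in(0,1)$, and all Nash equilibria,*

$$\sum_{t\ge0}(1-\delta)\delta^t\Pr(a_t=a^*,\,b_t=b^*)\ \ge\ 1-C(1-\delta).$$

It follows that the consumers' discounted average payoff is within a constant multiple of $1-\delta$ of $u_2(a^*,b^*)$, which gives Statement 1 of Pei's Theorem 3. The second statements of his Theorems 2 and 3 construct equilibria for $K\ge\overline K$. I do not reprove those.

Pei's argument estimates flows between sets of states and proceeds by induction on the number of lapses in the record. The proof in the Appendix instead averages one inequality over records.

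The idea is easiest to see in the product choice game. Let $v$ be the best average payoff from replaying a state. A patient seller can approximately secure $v$, and $v\ge1$ because the clean record is trusted. Now take a record that is not clean.

- If consumers do not trust it, the seller earns at most $0$ there.
- If they trust it with positive probability, then $K<\overline K$ means that he shirks there with probability below $1/K$. Replaying the record would earn the same trust while letting him shirk at least once every $K$ periods.

In both cases his expected stage payoff at that record falls short of $v$ by a fixed margin. By Lemma 1, he cannot make up the loss at the clean record. Records that are not clean must therefore be rare.

## 4 Extensions

### 4.1 Other Priors about the Date

Lemma 1 holds under any full-support prior $(\rho_t)_{t\ge0}$ about the date. The proof of Theorem 1 then applies with $\varepsilon_\delta$ replaced by

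$$\varepsilon=\frac{1-\pi_0}{\pi_0}\cdot\frac{\max_{t\ge K}\rho_t}{\sum_{t\ge K}\rho_t}.$$

So (3.1) holds for every $\delta$, provided that $\varepsilon\le 1$ and all best replies to $(1-\varepsilon)a^*+\varepsilon\underline a$ are at least $b^*$. Taking $\rho_t=(1-\overline\delta)\overline\delta^{\,t}$ gives the version of Theorem 1 in Section 4.1 of Pei (2022).

### 4.2 Partial Information about the Order

Only Step 1 of Lemma 1 uses the consumers' ignorance of the order. The replay in that step visits only states with exactly one action other than $a^*$. Theorem 1 therefore remains true if consumers see the exact sequence whenever it contains two or more lapses. It is enough that they cannot date an isolated lapse.

## 5 Conclusion

A seller whose record is unordered can hold it fixed by replaying it. He therefore cleans his record only if a clean record earns more trust, and under supermodularity he then keeps it clean. This yields the reputation bound for every memory length. When memory is short, the same option also limits the time he spends with any other record.

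## Appendix A: Proof of Theorem 2

Write $B=\{N,T\}$ with $N<T$, identify $\beta\in\Delta(B)$ with the probability of $T$, and abbreviate $u_1$ to $u$. The constants implicit in $O(1-\delta)$ depend only on $(u_1,u_2,\pi_0)$ and on $K$, which takes finitely many values. We may assume that $\delta>\underline\delta(\pi_0)$, since smaller $\delta$ are covered by taking $C\ge1/(1-\underline\delta(\pi_0))$.

Since $1\le K<\overline K$, condition (3.2) holds. It forces $b^*=T$, because $u(a^*,N)$ is player 1's lowest stage payoff. The proof of Theorem 1 then gives $\beta_{s^*}=1$. By (3.2) and Assumption 1,

$$\kappa_0=u(a^*,1)-u(\underline a,0)>0,\qquad \kappa_1=\min_{a\ne a^*,\,b\in B}\{u(a,b)-u(a^*,b)\}>0.$$

Let $g(a)=u_2(a,T)-u_2(a,N)$ and $g'=\max_{a\ne a^*}g(a)$. Then $g(a^*)>0$, and $K<\overline K$ gives $(K-1)g(a^*)+g'<0$. Hence, whenever $T$ is a best reply to $\alpha\in\Delta(A)$,

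$$1-\alpha(a^*)\ \le\ \overline p:=\frac{g(a^*)}{g(a^*)-g'}\ <\ \frac1K. \tag{A.1}$$

Let $e_s\in\Delta(A)$ be the empirical distribution of the entries of $s$, which I identify with the record of $s$. Define

$$v=\max_{s\in A^K}u(e_s,\beta_s)\ \ge\ u(a^*,1),\qquad\qquad \tilde a=\tfrac{K-1}{K}a^*+\tfrac1Ka\quad(a\in A).$$

**Step 1: An accounting adjustment.** With three or more actions, the seller may take an action lower than any in his record. To handle this, I use the standard transfers that implement a monotone allocation in screening problems (see Rochet 1987). They will cancel over time.

Let $\gamma_a$ be the largest $\beta\in[0,1]$ with $u(\tilde a,\beta)\le v$. It exists because $u(\tilde a,0)\le u(\underline a,0)<v$. It is nondecreasing in $a$ because $u$ decreases in $a$. Writing $a^+$ for the action just above $a$, define

$$\chi(\underline a)=0,\qquad \chi(a^+)=\chi(a)+u(a,\gamma_a)-u(a^+,\gamma_a).$$

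The change in $u(\cdot,\beta)+\chi(\cdot)$ from $a$ to $a^+$ increases in $\beta$ and vanishes at $\beta=\gamma_a$. At $\beta=0$, all these changes are nonpositive. At $\beta=\gamma_\ell$, they are nonnegative for $a<\ell$ and nonpositive for $a\ge\ell$. So for all $a,\ell\in A$,

$$u(a,0)+\chi(a)\le u(\underline a,0),\qquad u(a,\gamma_\ell)+\chi(a)\le u(\ell,\gamma_\ell)+\chi(\ell). \tag{A.2}$$

Put $\psi(a^*)=0$ and $\psi(a)=\chi(a)$ for $a\ne a^*$, and extend $\psi$ linearly to $\Delta(A)$. Then $0\le\psi\le\chi\le u(\underline a,0)-u(a^*,0)$ on $A$, so $\psi$ is bounded uniformly across equilibria. When $|A|=2$, $\psi$ is identically zero.

**Step 2: A loss at every record that is not clean.** Take a record $e=e_s$ of positive probability with $s\ne s^*$. Let $\alpha$ be player 2's forecast there and let $\beta$ be her action. I claim that

$$u(\alpha,\beta)+\psi(\alpha)\ \le\ v+\psi(e)-\eta,\qquad\text{where }\ \eta=\min\Big\{\kappa_0,\ (1-K\overline p)\frac{\kappa_1}{K}\Big\}>0. \tag{A.3}$$

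If $\beta=0$, then (A.2) bounds the left side by $u(\underline a,0)\le v-\kappa_0$, as required.

If $\beta>0$, pick an action $\ell\ne a^*$ that appears in the record. Then $u(\tilde\ell,\beta)\le u(e,\beta)\le v$, so $\beta\le\gamma_\ell$. For every $a\ne a^*$, monotonicity and (A.2) give

$$u(\tilde a,\beta)+\psi(\tilde a)\ \le\ u(\tilde a,\gamma_\ell)+\psi(\tilde a)\ \le\ u(\tilde\ell,\gamma_\ell)+\psi(\tilde\ell)\ \le\ v+\psi(e).$$

For $a^*$ itself,

$$u(a^*,\beta)+\psi(a^*)\ \le\ u(\tilde\ell,\beta)-\frac{\kappa_1}{K}\ \le\ v+\psi(e)-\frac{\kappa_1}{K}.$$

With $p=1-\alpha(a^*)$, we have

$$\alpha=(1-Kp)\,a^*+\sum_{a\ne a^*}K\alpha(a)\,\tilde a.$$

By (A.1), this is a convex combination whose first weight is at least $1-K\overline p$. Averaging the preceding inequalities with these weights proves (A.3).

**Step 3: Averaging.** Condition on the strategic type. Draw a date $\tau\ge K$ independently of play, with $\Pr(\tau=t)=(1-\delta)\delta^{t-K}$. The commitment type never generates a record of the kind considered in Step 2. The forecast $\alpha$ at such a record is therefore the conditional distribution of $a_\tau$ given that record.

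At the clean record, $\psi(e_{s^*})=0$ and $u(a^*,\beta_{s^*})+\psi(a^*)\le v$. Lemma 1 gives

$$\Pr(s_\tau=s^*,\ a_\tau\ne a^*)\le1-\delta. \tag{A.4}$$

Averaging over all records thus yields

$$\mathbb E\,u(a_\tau,\beta_{s_\tau})+\mathbb E\,\psi(a_\tau)\ \le\ v+\frac1K\sum_{i=1}^K\mathbb E\,\psi(a_{\tau-i})-\eta\Pr(s_\tau\ne s^*)+O(1-\delta).$$

The event $\tau-i\ge K$ has probability $\delta^i$, and conditional on it, $\tau-i$ has the same distribution as $\tau$. So the terms in $\psi$ cancel up to $O(1-\delta)$.

The term $\mathbb E\,u(a_\tau,\beta_{s_\tau})$ is within $O(1-\delta)$ of the strategic type's equilibrium payoff. That payoff is at least $v-O(1-\delta)$. Indeed, he can play the entries of a state attaining $v$ in the first $K$ periods and then replay them forever, which gives expected payoffs with period $K$ and mean $v$ from date $K$ on.

It follows that $\Pr(s_\tau\ne s^*)=O(1-\delta)$. By (A.4) and $\beta_{s^*}=1$, the profile $(a^*,b^*)$ has discounted frequency $1-O(1-\delta)$ under the strategic type. Under the commitment type, its discounted frequency is at least $\delta^K$. $\blacksquare$
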